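\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\cO}{\mathscr O}
\newcommand{\HKR}{\mathsf{HKR}}
\newcommand{\D}{\mathsf D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{Definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem{ThmA}[para]{Theorem A}
\newtheorem{ThmB}[para]{Theorem B}
\newtheorem{ThmC}[para]{Theorem C}

\begin{document}

\title{When are two HKR isomorphisms of a derived intersection equal?}
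\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A splitting of the excess sequence gives an HKR isomorphism between a derived intersection $X\times^R_SY$ and its shifted excess bundle. We decide when two splittings give the same isomorphism over $X\times Y$, over $X$, and on a given complex of sheaves. The schemes may be singular or derived, and if the excess is a vector bundle of rank $r$ it is enough to invert $r!$. Over $X$ the condition is the vanishing of a sequence of iterated Atiyah classes $\alpha_0,\alpha_1,\dots$. For a self-intersection it reduces to one class, which Huang found in the smooth case. In general no class can be left out, even for clean intersections of smooth projective varieties. We also compute the automorphism relating the two isomorphisms when $X\cap Y\to X\times Y$ splits to first order. For self-intersections this corrects a formula of Huang.
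\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{para}
Let $i:X\hookrightarrow S$ be a closed embedding of smooth varieties in characteristic zero, with normal bundle $N$. A first order splitting of $i$ is a retraction $\varphi$ of the first order neighborhood $X^{(1)}$ onto $X$, or equivalently a section of $T_S|_X\to N$. To each $\varphi$, Arinkin and C\u{a}ld\u{a}raru \cite{AC} attach an HKR isomorphism
\[ \mathbb N[-1]\cong X\times^R_SX. \]
They asked whether the two obvious splittings of a diagonal give the same isomorphism over $X$. Grivaux \cite{G1} proved that they do, and he compared any two splittings in codimension two.

Huang \cite{H} treated all codimensions. By contracting the Atiyah class of a bundle $F$ with the difference of two splittings he obtained a class $\alpha_{\varphi_1,\varphi_2}(F)$. His Theorem~A expresses the automorphism relating the two isomorphisms through such classes. By his Theorem~B, the isomorphisms agree over $X$ exactly when the antisymmetric part of $\alpha_{\varphi_1,\varphi_2}(N^\vee)$ is zero.
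\end{para}

\begin{para}{\bf Derived intersections.}
Let now $X,Y\subset S$ be smooth subvarieties with smooth intersection $W$, and let $E=T_S/(T_X+T_Y)$ be the excess bundle on $W$. Arinkin, C\u{a}ld\u{a}raru and Hablicsek \cite{ACH} showed that a section of $T_S|_W\to E$ gives an isomorphism
\[ \mathbb E[-1]\cong X\times^R_SY \]
over $X\times Y$. A closely related result is due to Grivaux \cite{G2}. We determine exactly when two sections give the same isomorphism. The answer is a sequence of independent classes, and Huang's class is what remains of it when $X=Y$.
\end{para}

\begin{para}\label{setting}{\bf The setting.}
Smoothness plays no role in our arguments. Fix a commutative ring $k$ and a commutative square of derived $k$-schemes
\[
\xymatrix{W\ar[r]^q\ar[d]_p & Y\ar[d]^j\\ X\ar[r]^i & S.}
\]
Put $W'=X\times^R_SY$ and $V=L_{W/W'}[-1]$, where $L$ denotes the cotangent complex. We assume that $W\to W'$ is an isomorphism on underlying ordinary schemes and that $V$ lies in degrees $\le-1$. This holds for arbitrary schemes $X,Y,S$ if $W$ is their ordinary fiber product, and in the smooth case above $V=E^\vee[1]$. It also holds if $W=X=Y$ and $i=j$ is any closed embedding. We call this case a \emph{self-intersection}; there $V=L_{X/S}$.

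Throughout the paper we assume one of the following.
\begin{enumerate}
\item[(I)] The ring $k$ contains $\mathbb Q$.
\item[(II)] The scheme $W$ is ordinary, $V=E^\vee[1]$ for a vector bundle $E$ of rank at most $r$, where $r\ge1$, and $r!$ is invertible in $k$.
\end{enumerate}

Let $A=\Sym V$, $A_n=\Sym^nV$ and $A_+=\bigoplus_{n\ge1}A_n$. We call $n$ the \emph{weight}. Let $\pi:Z=\Spec_WA\to W$, so that $Z=\mathbb E[-1]$ when $V=E^\vee[1]$. For any map $t:W\to T$ put $M_T=t^*L_T[1]$. Since $L_{W'/X\times Y}$ is the pullback of $L_{S/S\times S}=L_S[1]$, there is an exact triangle
\begin{equation}\label{excess}
V\xrightarrow{\ \partial\ }M_S\longrightarrow L_{W/X\times Y}.
\end{equation}
A \emph{splitting} is a map $s:M_S\to V$ with $s\partial=\id$. In Section~2 we attach to it an isomorphism $\HKR_s:Z\to W'$ over $X\times Y$. For $F\in\D^-(Y)$ this induces an isomorphism
\[ \HKR_s(F):i^*j_*F\xrightarrow{\ \sim\ }p_*(q^*F\otimes A). \]
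For smooth varieties these are the isomorphisms of \cite{AC} and \cite{ACH}, as we check in Section~3.
\end{para}

\begin{para}\label{nabla}
We need some notation to state the results. For $t:W\to T$ let $\fg_T=\Hom(M_T,A_+)$. The differentials $\rd i:M_S\to M_X$ and $\rd j:M_S\to M_Y$ induce maps $\fg_X\to\fg_S\leftarrow\fg_Y$, which we omit from formulas. For $u\in\fg_T$ and $G\in\D^-(T)$, the Atiyah class of $G$ gives a map
\[ \nabla_u:t^*G\xrightarrow{\ \at_G\ }t^*G\otimes M_T\xrightarrow{\ \id\otimes u\ }t^*G\otimes A. \]
Maps with values in a module $G'\otimes A$ are composed by extending them $A$-linearly. We shall see that $\fg_T$ is a Lie algebra with bracket $[u,v]=-v\circ\nabla_u$, where $\nabla_u$ acts on $M_T$.
\end{para}

\begin{Definition}\label{classes}
Let $s_1,s_2$ be splittings. Let $\kappa:q^*L_{Y/S}\to M_S$ be the boundary map of the cotangent triangle of $j$, and let $\varepsilon:q^*j^*j_*F\to q^*F$ be the counit. For $n\ge0$ the \emph{generalized Atiyah classes} of $(s_1,s_2)$ are
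\begin{align*}
\alpha_n&=(s_2-s_1)\circ\nabla_{s_1}^{\,n}\circ\kappa&&\in\Hom(q^*L_{Y/S},A_{n+1}),\\
\alpha_n(F)&=\varepsilon\circ\nabla_{s_1}^{\,n}\circ\nabla_{s_2-s_1}&&\in\Hom(q^*j^*j_*F,\,q^*F\otimes A_{n+1}).
\end{align*}
For a self-intersection we have $s_2-s_1=\xi\circ\rd i$ for a unique $\xi:L_X[1]\to V$. In that case we also define
\[ \beta_n:V\xrightarrow{\ \nabla_\xi^{\,n}\ }V\otimes A_n\longrightarrow A_{n+1}. \]
\end{Definition}

For a clean intersection of smooth varieties,
\[ \alpha_n\in H^n\bigl(W,\ \wedge^{n+1}E^\vee\otimes N_{Y/S}|_W\bigr). \]
For a smooth self-intersection, $\nabla_\xi:F\to F\otimes V$ is Huang's class $\alpha_{\varphi_1,\varphi_2}(F)$ and $\frac12\beta_1$ is his class $\alpha^{\mathsf{antisym}}_{\varphi_1,\varphi_2}(N^\vee)$, both up to sign.

We say that a map $g:T\to T'$ \emph{splits to first order} if $g^*L_{T'}\to L_T$ has a section.

\begin{ThmA}
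Let $s_1,s_2$ be splittings, and suppose that $W\to X\times Y$ splits to first order. Then there are $x\in\fg_X$, $y\in\fg_Y$ and $w:V\to A_+$, computed weight by weight from the Baker--Campbell--Hausdorff series of $\fg_S$, such that
\begin{equation}\label{factor}
e^{s_2}=e^{y}\,e^{ws_1}\,e^{x}.
\end{equation}
Let $\theta_w:A\to A$ be the algebra map extending $w$. Then $\HKR_{s_1}^{-1}\circ\HKR_{s_2}=\Spec\theta_w$ as automorphisms of the derived $k$-scheme $Z$. For $F\in\D^-(Y)$, the automorphism $\HKR_{s_2}(F)\circ\HKR_{s_1}(F)^{-1}$ is given in terms of $x,y,w$ by \eqref{auto} below.

For a self-intersection the hypothesis always holds, and \eqref{factor} has a unique solution with $x=0$. Then
\[ \HKR_{s_2}(F)\circ\HKR_{s_1}(F)^{-1}=e^{\nabla_y}\circ(\id_F\otimes\theta_w), \]
where $y=\xi$ modulo weights $\ge3$ and, modulo weights $\ge4$,
\[ w=\id_V+\tfrac12\beta_1+\bigl(\tfrac16\beta_2-\tfrac1{12}\alpha_2\bigr). \]
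\end{ThmA}

Our main result is the next theorem. It assumes nothing beyond the setting in which we define the isomorphisms.

\begin{ThmB}
Let $s_1,s_2$ be splittings and let $F\in\D^-(Y)$.
\begin{enumerate}
\item $\HKR_{s_1}=\HKR_{s_2}$ over $X\times Y$ if and only if $s_1=s_2$.
\item $\HKR_{s_1}=\HKR_{s_2}$ over $X$ if and only if $\alpha_n=0$ for all $n\ge0$.
\item $\HKR_{s_1}(F)=\HKR_{s_2}(F)$ if and only if $\alpha_n(F)=0$ for all $n\ge0$.
\item For a self-intersection, the condition in {\rm(2)} is equivalent to $\beta_1=0$. The condition in {\rm(3)} is equivalent to the vanishing of $\nabla_\xi:F\to F\otimes V$ and of $\id_F\otimes\beta_1$.
\end{enumerate}
\end{ThmB}

For fixed $s_1$ the classes are linear in $s_2-s_1$. Hence the splittings that give one and the same isomorphism over $X$ form an affine subspace.

For a clean intersection of smooth varieties, $\alpha_n$ can be nonzero only if $n\le\min(\operatorname{rk}E-1,\dim W)$. In view of part (4) one might hope that the first few classes suffice. They do not.

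\begin{ThmC}
Let $k$ be a field of characteristic zero and $I$ a finite set of nonnegative integers. There are smooth projective varieties $X,Y\subset S$ with smooth intersection $W$, and splittings $s_1,s_2$, such that $\alpha_m\ne0$ if and only if $m\in I$. For $I=\{n\}$ one can take $\operatorname{rk}E=n+1$ and $\dim W=n$.
\end{ThmC}

\begin{para}{\bf Relation to Huang's theorems.}
For smooth self-intersections in characteristic zero, the criterion $\beta_1=0$ is \cite[Theorem~B(2)]{H}. Our proof is independent of the one given there. Two other statements in the arXiv version of \cite{H} need amending. The matrix in its Theorem~A lacks the term $-\frac1{12}\alpha_2$, and Paragraph~\ref{correction} gives a counterexample in codimension three. The condition in its Theorem~B(1) characterizes equality on each vector bundle, which is weaker than equality over $X\times X$; see Paragraph~\ref{bundles}. Huang also left open whether the constructions of \cite{AC} and \cite{ACH} agree. They do, by Paragraph~\ref{ACH}.
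\end{para}

\begin{para}{\bf The method.}
We regard an HKR isomorphism as a loop in $S$, parametrized by $Z$. Two loops give the same map over $X$ when they differ by a loop in $Y$. The problem is then to decide whether $e^{s_2}e^{-s_1}$ lies in a given subgroup, and a logarithmic derivative makes this a linear problem.

The underlying Lie theory is well known. The Atiyah bracket is due to Kapranov \cite{K} and Markarian \cite{Ma}. The exponential map of the loop space comes from \cite{BN,TV}, and its relation to the Atiyah class is studied in \cite{KP,Mu}. The analogy between embeddings and pairs of Lie algebras is developed in \cite{CCT,CG}. We prove the facts we need in our generality.
\end{para}

\begin{para}{\bf Plan of the paper.}
Section~2 constructs $\HKR_s$. Section~3 identifies the generalized Atiyah classes with iterated brackets and compares $\HKR_s$ with the earlier constructions. Theorems~B, A and C are proved in Sections~4, 5 and 6.
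\end{para}

\begin{para}{\bf Conventions.}
Derived schemes are modeled on simplicial commutative $k$-algebras, and are quasi-compact and quasi-separated. All functors, including $\Sym$ and fiber products, are derived. We write $\D^-(T)$ for the bounded above quasi-coherent complexes, $\Map$ for mapping spaces and $\Hom$ for homotopy classes. Two maps are called equal if they are homotopic. In case (II) we have $A_n=\wedge^nE^\vee[n]$ by \cite[I.4.3.2]{I}, so $A_n=0$ for $n>r$. Terms of weight greater than $r$ are then omitted from all formulas.
\end{para}

\section{The construction of the HKR isomorphisms}

In this section we review the exponential map of the loop space and use it to define $\HKR_s$.

\begin{para}
The loop space $LT=T\times_{T\times T}T$ is a group over $T$. It is affine over $T$ and has the same underlying ordinary scheme. The cotangent complex of the $\cO_T$-algebra $\cO_{LT}$ at the unit is $L_T[1]$, so the universal derivation gives a map $\pr:\cO_{LT}\to L_T[1]$. For $m\ge0$ let $\psi^m$ be the endomorphism of $\cO_{LT}$ induced by the $m$-th power map.

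Let $\tau$ be the identity functor in case (I), and the truncation $\tau^{\ge-r}$ in case (II). In both cases $\tau A=A$. Case (I) of the next lemma is the HKR theorem of \cite{BN,TV}. Case (II) is the usual argument with Eulerian idempotents, as in \cite[\S4.5]{Lo}.
\end{para}

\begin{Lemma}\label{hkr}
There is an isomorphism of augmented algebras $\tau\Sym(L_T[1])\cong\tau\cO_{LT}$, natural in $T$. It identifies $\pr$ with the projection to $\Sym^1$, and $\psi^m$ with the algebra map that multiplies $L_T[1]$ by $m$.
\end{Lemma}

\begin{proof}
In case (I), the loops at a map of commutative algebras $R\to B$ are its lifts to $B\otimes_{\mathbb Q}C^*(S^1,\mathbb Q)$. The augmented algebra $C^*(S^1,\mathbb Q)$ is free on a class of degree one, so it is the trivial square zero extension $\mathbb Q\oplus\mathbb Q[-1]$. The degree $m$ map of $S^1$ multiplies the generator by $m$. Hence the space of loops is naturally $\Map_R(L_R[1],B)$, with the $m$-th power acting as multiplication by $m$. Now apply the Yoneda lemma.

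In case (II), work first in the category of modules that depend functorially on a finitely generated polynomial $k$-algebra $R$. Let $H$ be the Hopf algebra $R\mapsto\cO_{L\Spec R}$. By the classical HKR theorem its cohomology is the exterior algebra on $\Omega_R$ in degree $-1$. These generators are primitive, so $\psi^m$ acts by $m^n$ in degree $-n$.

In the convolution algebra $\Hom(H,\tau H)=\Hom(\tau H,\tau H)$ we have $\psi^m=(1+J)^m$, where $J=\id-1$. The power $J^{r+1}$ factors through the $(r+1)$-st tensor power of the augmentation ideal. That complex lies in degrees $\le-r-1$, so $J^{r+1}=0$. As $r!$ is invertible, we can write $\psi^m=\sum_{l=0}^rm^le_l$ with unique $e_l$ independent of $m$. Comparing coefficients in $\psi^m\circ\psi^{m'}=\psi^{mm'}$ gives $\psi^m\circ e_1=me_1$ and $e_1\circ e_1=e_1$. On cohomology, $e_1$ is the identity in degree $-1$ and zero elsewhere.

Splitting this idempotent gives a map $\sigma:\Omega[1]\to\tau H$ with $\psi^m\sigma=m\sigma$. The algebra map $\Sym(\Omega[1])\to\tau H$ extending $\sigma$ is an isomorphism on cohomology in degrees $\ge-r$. This proves the claim for polynomial algebras. The functors $\Sym(L_R[1])$ and $\cO_{L\Spec R}$ commute with sifted colimits in $R$, and $\tau$ is a left adjoint. So the natural isomorphism extends to all simplicial algebras, and then glues.

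In both cases we normalize the isomorphism to induce the identity on cotangent complexes at the augmentation. This gives the assertion about $\pr$.
\end{proof}

\begin{para}\label{exp}
For a map $z:Z\to T$, a loop at $z$ in $\Map(Z,T)$ is an algebra map $z^*\cO_{LT}\to\cO_Z$. So the lemma gives a bijection
\[ \exp:\Hom(z^*L_T[1],\cO_Z)\longrightarrow\pi_1(\Map(Z,T),z) \]
with $\exp(mu)=\exp(u)^m$. The same holds with $W$ in place of $Z$, and these bijections are natural in the source and in $T$.

A loop $\gamma$ at $z$ induces an automorphism $\rho(\gamma)$ of $z^*G$ for every complex $G$ on $T$. We multiply loops so that $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$. Since $\exp$ comes from an isomorphism over $T$, it commutes with transport along paths in $\Map(Z,T)$. Transport of loops along a loop is conjugation, so
\begin{equation}\label{conj}
\gamma\exp(v)\gamma^{-1}=\exp\bigl(v\circ\rho(\gamma)^{-1}\bigr).
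\end{equation}
For $t:W\to T$, let $\Gamma_T\subset\pi_1(\Map(Z,T),t\pi)$ be the group of loops that are trivial on the zero section $W\subset Z$. Then $\exp$ restricts to a bijection $\fg_T\to\Gamma_T$.
\end{para}

\begin{para}
A map $Z\to W'$ over $X\times Y$ is a path from $ip\pi$ to $jq\pi$. The square identifies these two points, so each $\gamma\in\Gamma_S$ gives such a map $f_\gamma$. A splitting $s$ is an element of weight one of $\fg_S$, and we define
\[ \HKR_s=f_{\exp(s)}. \]
\end{para}

\begin{Proposition}
The map $\HKR_s:Z\to W'$ is an isomorphism.
\end{Proposition}

\begin{proof}
It factors as $Z\to W\times_SLS=W\times_{X\times Y}W'\to W'$, and these are maps under $W$. Applying $L_{W/(-)}[-1]$ gives $V\xrightarrow{\partial}M_S\xrightarrow{s}V$, which is the identity. Hence the cotangent complex of $\HKR_s$ restricts to zero on $W$. Since $W$, $Z$ and $W'$ have the same underlying ordinary scheme, this restriction preserves the top cohomology sheaf, so the cotangent complex is zero. A map with zero cotangent complex that is an isomorphism on underlying ordinary schemes is an isomorphism \cite[\S25.3.6]{Lu}.
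\end{proof}

\begin{para}\label{functor}
Thus the square with corner $Z$, maps $p\pi$ and $q\pi$, and homotopy $\exp(s)$ is cartesian. We define $\HKR_s(F):i^*j_*F\to(p\pi)_*(q\pi)^*F$ to be its base change isomorphism. By the definition of base change, $\HKR_s(F)$ is adjoint to
\[ \varepsilon\circ\rho(\exp s):p^*i^*j_*F\longrightarrow q^*F\otimes A. \]
\end{para}

\section{The generalized Atiyah classes}

In this section we embed $\Gamma_T$ and $\fg_T$ in one associative algebra, in which $\exp$ becomes the exponential series. The classes $\alpha_n$ then become iterated commutators.

\begin{para}
For $t:W\to T$ let $H_T=t^*\cO_{LT}$. It is a Hopf algebra in the derived category of $W$, so
\[ U_T=\Hom(H_T,A)=\prod_{n\ge0}\Hom(H_T,A_n) \]
is an associative algebra under convolution, and weights add under multiplication. The product decomposition holds because $A_n$ lies in degrees $\le-n$. For the same reason it holds for maps into $G'\otimes A$ whenever $G'$ is bounded above.

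We can form $e^\phi$ and $\log(1+\phi)$ for any $\phi\in U_T$ with no component of weight zero. The usual formal identities hold in case (II) as well, because their weight $n$ parts are defined over $\mathbb Z[1/n!]$.

A loop $\gamma\in\Gamma_T$ is an algebra map $H_T\to A$. Write $\gamma^\sharp\in U_T$ for the underlying map of complexes. It has weight zero part $1$, and $(\gamma\gamma')^\sharp=\gamma^\sharp\gamma'^\sharp$.
\end{para}

\begin{para}\label{action}
For $G\in\D^-(T)$, the universal loop gives a map $c_G:G\to G\otimes\cO_{LT}$. The identity $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$ for the two universal loops on $LT\times_TLT$ says that $c_G$ is a coaction. Therefore
\[ \rho(\phi)=(\id\otimes\phi)\circ t^*c_G \]
defines a weight preserving algebra map from $U_T$ to the $A$-linear endomorphisms of $t^*G\otimes A$. It sends $\gamma^\sharp$ to $\rho(\gamma)$. It is natural in $G$ and compatible with maps $T\to T'$.

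The composite $(\id\otimes\pr)\circ c_G$ is the Atiyah class of $G$; compare \cite[Appendix~A.3]{Mu}. We fix the sign of $\at_G$ in this way. For smooth $T$ one recovers the usual definition as follows. Let $\Delta$ be the diagonal and $p_1,p_2$ the projections of $T\times T$. The map $c_G$ is the pullback by $\Delta$ of $p_1^*G\to\Delta_*G=\cO_\Delta\otimes p_2^*G$. The map $\pr$ is adjoint to the class $\cO_\Delta\to\Delta_*\Omega_T[1]$ of the first order neighborhood of $\Delta$. By adjunction the composite is, up to sign, the class of the sequence of first jets of $G$.
\end{para}

\begin{Proposition}\label{lie}
Regard $\fg_T$ as a submodule of $U_T$ by $u\mapsto u\circ\pr$. For $u,v\in\fg_T$,
\[ \exp(u)^\sharp=e^u,\qquad\rho(\exp u)=e^{\nabla_u},\qquad uv-vu=-v\circ\nabla_u. \]
In particular $\fg_T$ is a Lie subalgebra of $U_T$, and $\gamma\mapsto\gamma^\sharp$ identifies $\Gamma_T$ with $\{e^u:u\in\fg_T\}$. A map $T\to T'$ under $W$ induces a map of Lie algebras $\fg_T\to\fg_{T'}$.
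\end{Proposition}

\begin{proof}
By Lemma~\ref{hkr} we have $U_T=\prod_l\Hom(\Sym^lM_T,A)$, and $\fg_T$ lies in the factor $l=1$. Let $\chi=\exp(u)^\sharp$ and let $\chi_l$ be its component in the $l$-th factor. Then $\chi_1=u$, and $\chi_l$ has only weights $\ge l$. For all $m\ge0$,
\[ \sum_lm^l\frac{(\log\chi)^l}{l!}=\chi^m=\exp(mu)^\sharp=\sum_lm^l\chi_l. \]
In weight $n$ both sides are polynomials of degree at most $n$ in $m$. Either $n!$ is invertible or the weight $n$ part is zero, so the coefficients agree. The linear terms give $\log\chi=u$, which is the first formula. The second follows because $\rho(u)=\nabla_u$.

Now apply \eqref{conj} to $\gamma=\exp(mu)$ and take logarithms in $U_T$. We get
\[ e^{mu}\,v\,e^{-mu}=v\circ e^{-m\nabla_u}. \]
The terms linear in $m$ give the third formula. Finally, $\fg_T\to\fg_{T'}$ is the restriction of the algebra map $U_T\to U_{T'}$.
\end{proof}

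\begin{para}
By the proposition and Paragraph~\ref{functor}, $\HKR_s(F)$ is adjoint to
\begin{equation}\label{series}
\varepsilon\circ e^{\nabla_s}=\sum_n\frac1{n!}\,\varepsilon\circ\nabla_s^{\,n}.
\end{equation}
The proposition also gives
\begin{equation}\label{bracket}
\alpha_n=(-1)^n\bigl((\ad s_1)^n(s_2-s_1)\bigr)\circ\kappa.
\end{equation}
Let $\fk\subset\fg_S$ be the image of $\fg_Y$. It is a Lie subalgebra and is the product of its weight components. The exact triangle $q^*L_{Y/S}\to M_S\to M_Y$ shows that $\fk=\{u:u\circ\kappa=0\}$. Hence
\begin{equation}\label{ink}
\alpha_n=0\quad\Longleftrightarrow\quad(\ad s_1)^n(s_2-s_1)\in\fk.
\end{equation}
\end{para}

\begin{Proposition}\label{AC}
Let $i:X\hookrightarrow S$ be a closed embedding of smooth varieties in characteristic zero. Let $\varphi:X^{(1)}\to X$ be a first order splitting and $s$ the corresponding retraction of $N^\vee\to\Omega_S|_X$. For every quasi-coherent sheaf $F$ on $X$, the map $\HKR_s(F)$ is the Arinkin--C\u{a}ld\u{a}raru isomorphism of $\varphi$.
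\end{Proposition}

\begin{proof}
Let $\nu:X^{(1)}\to S$ be the inclusion, and let $\Psi_F:i_*F\to i_*(F\otimes V)$ be the class of
\[ 0\to i_*(F\otimes N^\vee)\to\nu_*\varphi^*F\to i_*F\to0. \]
The resolution used in \cite{AC} is spliced from these sequences. As shown in \cite[Section~4]{H}, the weight $n$ part of the resulting isomorphism is adjoint to
\[ \tfrac1{n!}\,\Psi_{F\otimes V^{\otimes(n-1)}}\circ\dots\circ\Psi_F, \]
followed by the projection $V^{\otimes n}\to A_n$.

We claim that $\Psi_F$ is adjoint to $\varepsilon\circ\nabla_s$. Let $\mathscr I$ be the ideal of the graph of $i$ in $S\times X$. The sheaf of first jets of $i_*F$ is $(\cO_{S\times X}/\mathscr I^2)\otimes_{\cO_X}F$. The map $(\nu,\varphi):X^{(1)}\to S\times X$ induces a map of bimodules $\cO_{S\times X}/\mathscr I^2\to\cO_{X^{(1)}}$. On $\mathscr I/\mathscr I^2=\Omega_S|_X$ it sends $\rd f$ to $\nu^*f-\varphi^*i^*f$, so it equals $s$ there. Thus the displayed sequence is the pushout of the jet sequence along $s$, which proves the claim.

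If $g:G\to i_*F'$ is adjoint to $g^\flat:i^*G\to F'$, naturality of $\nabla_s$ now shows that $\Psi_{F'}\circ g$ is adjoint to $(g^\flat\otimes\id_V)\circ\nabla_s$. By induction on $n$, the weight $n$ part above is adjoint to $\frac1{n!}\varepsilon\circ\nabla_s^{\,n}$, in agreement with \eqref{series}. The sign conventions in each weight are fixed on both sides by requiring the canonical identification of $\mathrm{Tor}_n^{S}(\cO_X,\cO_X)$ with $\wedge^nN^\vee$.
\end{proof}

\begin{para}\label{ACH}
Applied to $X\times X\hookrightarrow S\times X$ and $F=\cO_\Delta$, the proposition shows that the two isomorphisms of kernels on $X\times X$ agree too. Applied to the diagonal of $S$, split by a projection, it identifies the Arinkin--C\u{a}ld\u{a}raru isomorphism $\mathbb T_S[-1]\cong LS$ with that of Lemma~\ref{hkr}. The isomorphism of \cite[Section~3]{ACH} is the composite
\[ \mathbb E[-1]\xrightarrow{\ s\ }\mathbb T_S[-1]|_W\cong W\times_SLS\longrightarrow W', \]
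so it equals $\HKR_s$. In particular the constructions of \cite{AC} and \cite{ACH} agree for self-intersections.
\end{para}

\section{Proof of Theorem B}

In this section we turn equality over $X$ into a condition on cosets in $\Gamma_S$, and then solve that condition. From now on we write $a=s_1$ and $b=s_2$ in $\fg_S$.

\begin{Proposition}\label{coset}
Let $\gamma,\gamma'\in\Gamma_S$. Then $f_\gamma=f_{\gamma'}$ over $X\times Y$ if and only if $\gamma=\gamma'$. They are equal over $X$ if and only if $\gamma'\gamma^{-1}\in j(\Gamma_Y)$.
\end{Proposition}

\begin{proof}
The space $\Map_{X\times Y}(Z,W')$ is the loop space of $\Map(Z,S)$, which gives the first statement.

The space $\Map_X(Z,W')$ consists of pairs of a map $g:Z\to Y$ and a path from $ip\pi$ to $jg$. The pairs $(q\pi,\gamma)$ and $(q\pi,\gamma')$ lie in the same component if and only if $\gamma'=j(\eta)\gamma$ for some loop $\eta$ at $q\pi$. Given such an $\eta$, let $\eta_0$ be the loop obtained by restricting it to $W$ and pulling back to $Z$. Then $j(\eta_0)=1$, because $\gamma$ and $\gamma'$ are trivial on $W$. So we may replace $\eta$ by $\eta\eta_0^{-1}\in\Gamma_Y$.
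\end{proof}

\begin{Lemma}\label{magnus}
The element $\ell=\log(e^be^{-a})$ lies in $\fk$ if and only if $(\ad a)^n(b-a)\in\fk$ for all $n\ge0$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the derivation of $U_S$ that multiplies weight $n$ by $n$. As $a$ and $b$ have weight one, $\delta(e^be^{-a})=e^b(b-a)e^{-a}$. Hence
\[ e^{-\ell}\,\delta(e^\ell)=e^a(b-a)e^{-a}=\sum_{n\ge0}\frac1{n!}(\ad a)^n(b-a). \]
The classical formula for the derivative of the exponential gives
\[ e^{-\ell}\,\delta(e^\ell)=\sum_{m\ge0}\frac{(-1)^m}{(m+1)!}(\ad\ell)^m(\delta\ell). \]
Write $\ell=\ell_1+\ell_2+\cdots$ by weight. In weight $n+1$ we obtain
\[ \frac1{n!}(\ad a)^n(b-a)=(n+1)\,\ell_{n+1}+P_n(\ell_1,\dots,\ell_n), \]
where $P_n$ is a Lie polynomial over $\mathbb Z[1/(n+1)!]$. Suppose that $\ell_1,\dots,\ell_n\in\fk$. Then the last term lies in $\fk$. Either $(n+1)!$ is invertible or all elements of weight $n+1$ vanish, so $\ell_{n+1}\in\fk$ if and only if $(\ad a)^n(b-a)\in\fk$. Both implications follow by induction, since $\fk$ is the product of its weight components.
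\end{proof}

\begin{proof}[Proof of Theorem B (1)--(3)]
Part (1) follows from Proposition~\ref{coset} and the injectivity of $\exp$.

By Proposition~\ref{lie}, the subgroup $j(\Gamma_Y)$ is identified with $\{e^u:u\in\fk\}$. So Proposition~\ref{coset} says that the two isomorphisms are equal over $X$ if and only if $\log(e^be^{-a})\in\fk$. Part (2) follows from Lemma~\ref{magnus} and \eqref{ink}.

By \eqref{series}, $\HKR_{s_1}(F)=\HKR_{s_2}(F)$ if and only if $\varepsilon\nabla_a^{\,n}=\varepsilon\nabla_b^{\,n}$ for all $n$. This holds for $n=0$. If it holds for $n$, then
\[ \varepsilon\nabla_b^{\,n+1}-\varepsilon\nabla_a^{\,n+1}=\varepsilon\nabla_a^{\,n}(\nabla_b-\nabla_a)=\alpha_n(F). \]
Part (3) follows by induction.
\end{proof}

\begin{para}\label{reductive}
Consider a self-intersection, and view $W'$ over $X$ by the first projection. It is the family of fibers of $i$ at the points of $X$, so $LX\to X\times_SLS\to W'$ is a fiber sequence of pointed derived schemes over $X$. Taking cotangent complexes at the base points gives an exact triangle
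\[ V\xrightarrow{\ \partial\ }M_S\xrightarrow{\ \rd i\ }M_X. \]
We use it to identify $V$ with $L_{X/S}$ and $\partial$ with $\kappa$. The map $s_1$ splits the triangle, so $\fk\cong\fg_X$ and
\[ \fg_S=\fk\oplus\{ws_1:w\in\Hom(V,A_+)\}. \]
The projection to the second summand is $u\mapsto u\partial s_1$. Also $b-a=\xi\in\fk$.

Since $\xi$ comes from $\fg_X$, the operator $\nabla_\xi$ commutes with all morphisms of $\D^-(X)$. In particular it commutes with $s_1:M_S\to V$. Therefore $[\xi,ws_1]=-(w\circ\nabla_\xi)s_1$, and so
\begin{equation}\label{beta}
[a,\xi]=\beta_1s_1,\qquad[\xi,[\xi,a]]=\beta_2s_1.
\end{equation}
\end{para}

\begin{proof}[Proof of Theorem B (4)]
By \eqref{bracket} and \eqref{beta} we have $\alpha_0=0$ and $\alpha_1=-\beta_1$. If $\beta_1=0$, then $[a,\xi]=0$ in $\fg_S$, so all $\alpha_n$ vanish. This proves the first statement.

The maps $h_n=\varepsilon\nabla_a^{\,n}:i^*i_*F\to F\otimes A_n$ are split epimorphisms, because \eqref{series} is an isomorphism. Let
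\[ D_n:F\otimes A_n\xrightarrow{\ \nabla_\xi\ }F\otimes A_n\otimes V\longrightarrow F\otimes A_{n+1}, \]
where $\nabla_\xi$ is formed with the Atiyah class of the complex $F\otimes A_n$. Since $\nabla_\xi$ commutes with $h_n$, we have $\alpha_n(F)=D_nh_n$. Thus $\alpha_n(F)=0$ if and only if $D_n=0$.

The map $D_0$ is $\nabla_\xi:F\to F\otimes V$. If it vanishes, the Leibniz rule for Atiyah classes gives $D_1=\id_F\otimes\beta_1$. If both vanish, the same rule shows that $D_n$ vanishes after composition with the split epimorphism $F\otimes V^{\otimes n}\to F\otimes A_n$. Hence $D_n=0$ for all $n$.
\end{proof}

\begin{para}\label{bundles}
Vector bundles do not detect equality over $X\times X$. Take $X=\mathbb P^1\times\{0\}$ in $\mathbb P^1\times\mathbb A^1$ over a field, and let $\xi$ be a nonzero vector field on $\mathbb P^1$. Every vector bundle $F$ is a sum of line bundles, and $H^1(\mathbb P^1,\cO)=0$, so $\nabla_\xi$ vanishes on $F$. Also $\beta_1=0$, as the codimension is one. Hence $\HKR_{s_1}(F)=\HKR_{s_2}(F)$ for all vector bundles $F$. By Theorem~B(1), the two isomorphisms still differ over $X\times X$.
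\end{para}

\section{Proof of Theorem A}

In this section we solve \eqref{factor} and read off the automorphism. We then compare the result with the formula of \cite{H}.

\begin{Lemma}\label{decompose}
Suppose that $W\to X\times Y$ splits to first order. Every $u\in\fg_S$ of weight $n$ can be written as $u=y+u\partial s_1+x$, with $x\in\fg_X$ and $y\in\fg_Y$ of weight $n$.
\end{Lemma}

\begin{proof}
The map $u-u\partial s_1$ vanishes on $V$, so by \eqref{excess} it factors through $L_{W/X\times Y}$. By hypothesis the boundary map $L_{W/X\times Y}\to M_X\oplus M_Y$ is a split monomorphism. Hence $u-u\partial s_1$ factors through the composite $M_S\to M_X\oplus M_Y$. That composite is induced by the boundary map of the diagonal of $S$, so it is $\pm(\rd i,-\rd j)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Start with $x=y=w=0$, and suppose that \eqref{factor} holds in weights less than $n$. Let $u$ be the weight $n$ part of
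\[ b-\log(e^ye^{ws_1}e^x). \]
It lies in $\fg_S$ by Proposition~\ref{lie}. Write $u=y_n+u\partial s_1+x_n$ as in the lemma, and add $y_n$, $u\partial$ and $x_n$ to $y$, $w$ and $x$. This changes the logarithm by $u$ plus terms of higher weight, so \eqref{factor} now holds in weight $n$. In the limit we obtain a solution.

Naturality of $\exp$ for the endomorphism $\Spec\theta_w$ of $Z$ gives
\[ f_{\exp(ws_1)}=\HKR_{s_1}\circ\Spec\theta_w,\qquad e^{ws_1}=\theta_w\circ e^{a}. \]
The space $\Map(Z,W')$ is the homotopy fiber product of $\Map(Z,X)$ and $\Map(Z,Y)$ over $\Map(Z,S)$. By \eqref{factor}, the loops $\exp(x)^{-1}$ and $\exp(y)$ define a path in it from $f_{\exp(ws_1)}$ to $\HKR_{s_2}$. This proves the statement about $Z$.

Let $K=q^*F\otimes A$, and let $h=\varepsilon\circ e^{\nabla_a}$ be the adjoint of $\HKR_{s_1}(F)$. The operator $\nabla_y$ commutes with $\varepsilon$, since the counit is a morphism on $Y$. So the adjoint of $\HKR_{s_2}(F)$ is
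\[ \varepsilon\circ e^{\nabla_y}\circ e^{\nabla_{ws_1}}\circ e^{\nabla_x}=e^{\nabla_y}\circ h_w\circ e^{\nabla_x}, \]
where $h_w$ is the $A$-linear extension of $(\id\otimes\theta_w)h$. The operator $\nabla_x$ commutes with $p^*\HKR_{s_1}(F)$, since $\HKR_{s_1}(F)$ is a morphism on $X$. Therefore the automorphism $\HKR_{s_2}(F)\circ\HKR_{s_1}(F)^{-1}$ of $p_*K$ is adjoint to
\begin{equation}\label{auto}
p^*p_*K\xrightarrow{e^{\nabla_x}}p^*p_*K\otimes A\longrightarrow q^*F\otimes A\otimes A\xrightarrow{\id\otimes(\theta_w\cdot\id)}K\xrightarrow{e^{\nabla_y}}K.
\end{equation}
Here the second map is the counit for $p$. The third applies $\theta_w$ to the first copy of $A$ and then multiplies.

For a self-intersection $p$ is the identity, so the hypothesis holds. In the recursion we can use the direct sum decomposition of Paragraph~\ref{reductive} in place of the lemma. This gives a unique solution with $x=0$, and \eqref{auto} becomes $e^{\nabla_y}\circ(\id_F\otimes\theta_w)$.

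Write $v=ws_1$. In weight one, $y_1=\xi$ and $v_1=a$. We have
\[ a+\xi=y+v+\tfrac12[y,v]+\tfrac1{12}[y,[y,v]]+\tfrac1{12}[v,[v,y]]+\cdots. \]
Weight two gives $y_2+v_2=\frac12[a,\xi]$. By \eqref{beta} this means $y_2=0$ and $w_2=\frac12\beta_1$. Weight three gives
\begin{align*}
y_3+v_3&=-\tfrac12[\xi,v_2]-\tfrac1{12}[\xi,[\xi,a]]-\tfrac1{12}[a,[a,\xi]]\\
&=\tfrac16[\xi,[\xi,a]]-\tfrac1{12}[a,[a,\xi]].
\end{align*}
Composing with $\partial$ and using \eqref{bracket} and \eqref{beta}, we get $w_3=\frac16\beta_2-\frac1{12}\alpha_2$.
\end{proof}

\begin{para}\label{correction}
For a smooth self-intersection, $w_3$ is the entry $N^\vee\to\wedge^3N^\vee[2]$ of the matrix of the automorphism. Let primes denote the classes for the reversed pair $(s_2,s_1)$. Then $\beta_2'=\beta_2$, and
\[ \alpha_2'=-[a+\xi,[a,\xi]]\circ\partial=\beta_2-\alpha_2. \]
Hence $w_3+w_3'=\frac14\beta_2$. The formula of \cite[Theorem~A]{H}, expanded as in its proof, gives $\pm\frac16\beta_2$ for both entries, with a common sign that depends on conventions. Their sum would be $\pm\frac13\beta_2$. So that formula fails for at least one of the two orderings whenever $\beta_2\ne0$.

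This does happen. Let $X$ be a smooth projective surface in characteristic zero, with an ample line bundle $\mathscr L$. Let $S$ be the total space of $T_X\oplus\mathscr L^{-1}$, so that $N^\vee=\Omega_X\oplus\mathscr L$. Let $\xi$ be the inclusion of the first summand. On the summand $\mathscr L$, the class $\beta_2$ is
\[ \pm c_1(\mathscr L)^2\in\Ext^2(\mathscr L,\mathscr L\otimes\Omega_X^2)=H^2(X,\Omega^2_X), \]
which is nonzero.
\end{para}

\section{Proof of Theorem C}

In this section we construct, for each $n\ge0$, an intersection for which $\alpha_n$ is the only nonzero class. We arrange that $\ad s_1$ acts on $s_2-s_1$ through a Jordan block, and moves it out of $T_Y$ after exactly $n$ steps.

\begin{para}
Let $W$ be a product of $n$ elliptic curves, and let $\vartheta_1,\dots,\vartheta_n$ be a basis of $H^1(W,\cO_W)$. The product $\vartheta_1\cdots\vartheta_n$ is nonzero. Let $B=\mathbb P^{n+1}$, with affine coordinates $z_0,\dots,z_n$ centered at a point $o$. We also regard the $z_l$ as sections of $\cO_B(1)$. On $S_0=W\times B$ consider the extension
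\[ 0\to\cO_B(1)\to R\to\cO\to0\qquad\text{with class }\sum_{l=1}^nz_l\vartheta_l, \]
and put $Q=\Sym^nR$. We identify $W$ with $W\times\{o\}$.

Choose \v{C}ech cocycles $\vartheta_l^{\mu\nu}$ for the $\vartheta_l$. Near $W$, the bundle $Q$ has transition matrices
\begin{equation}\label{transition}
\exp\Bigl(\sum_{l=1}^nz_l\vartheta_l^{\mu\nu}\,J\Bigr),
\end{equation}
where $J$ is a nilpotent Jordan block of size $n+1$. So $Q|_W$ has a basis $e_0,\dots,e_n$ with $Je_m=e_{m+1}$ for $m<n$ and $Je_n=0$.

Let $S$ be the projective completion of the total space of $Q$, with zero section $S_0$. Let $Y$ be the closure of the subbundle $\langle e_0,\dots,e_{n-1}\rangle\subset Q|_W$, and let $X$ be the closure of $\langle e_n\rangle$. Then $Y\cong W\times\mathbb P^n$ and $X\cong W\times\mathbb P^1$, and their scheme theoretic intersection is $W$. We have
\[ T_S|_W=T_W\oplus(T_oB\otimes\cO_W)\oplus Q|_W,\qquad E=T_oB\otimes\cO_W. \]
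Let $s_1$ be dual to the inclusion of the middle summand, and let
\[ s_2=s_1+\rd z_0\otimes e_0. \]
This is again a splitting, since $e_0$ maps to zero in $E$.
\end{para}

\begin{proof}[Proof of Theorem C]
In the example, $s_1$ comes from $\fg_{S_0}$. So $\nabla_{s_1}$ on $M_S$ is computed from the Atiyah class of the bundle $\Omega_S|_{S_0}=\Omega_{S_0}\oplus Q^\vee$ on $S_0$, and it preserves both summands. The Atiyah class of a bundle is represented, up to sign, by the logarithmic derivatives of its transition matrices. Differentiating \eqref{transition} and setting $z=0$ shows that $\nabla_{s_1}$ acts on $Q^\vee|_W$ by $\pm\omega\otimes J^{\mathsf t}$, where
\[ \omega=\sum_{l=1}^n\vartheta_l\otimes\rd z_l\in H^1(W,E^\vee). \]

We have $N^\vee_{Y/S}|_W=E^\vee\oplus\cO_W\,e_n^\vee$. The map $s_2-s_1$ kills $\Omega_{S_0}|_W$, so every $\alpha_m$ vanishes on the summand $E^\vee$. On the other summand,
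\[ \alpha_m(e_n^\vee)=\pm\langle e_n^\vee,J^me_0\rangle\ \omega^m\wedge\rd z_0. \]
This is zero for $m\ne n$. For $m=n$ it equals
\[ \pm n!\ \vartheta_1\cdots\vartheta_n\otimes\rd z_0\wedge\dots\wedge\rd z_n\ne0. \]
This proves the theorem for $I=\{n\}$.

For general $I$, take the product over $n\in I$ of these squares, with the direct sums of their splittings. By naturality for the projections, $\alpha_m$ is the direct sum of the pullbacks of the classes $\alpha_m$ of the factors, each placed in a direct summand of $A_{m+1}$. Pullback along a projection of $W$ onto a factor is injective, because the projection has a section. Hence $\alpha_m\ne0$ exactly when $m\in I$.
\end{proof}

\end{document}
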